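\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\title{Zero-cycles on $K3$ surfaces and\\ totally ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
We give a short proof of Ieronymou's theorems on the Brauer-Manin obstruction for zero-cycles on $K3$ surfaces. It rests on the observation that the Brauer group modulo constants does not grow in an extension which is totally ramified at two good places of different residue characteristics.
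\end{abstract}

\section{Introduction}

Let $k$ be a number field with set of places $\Omega$, and let $X$ be a smooth, projective, geometrically integral $k$-variety. Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predict that the Brauer-Manin obstruction governs both the existence and the approximation of zero-cycles on $X$ (see \cite[\S 1.1]{Wit} for the statements and their history). For rational points this is expected only on special classes of varieties. According to a conjecture of Skorobogatov \cite{Sk}, $K3$ surfaces form such a class.

Liang \cite[Thm. 3.2.1]{Lia} showed that, for rationally connected varieties among others, the statement for rational points over all finite extensions of $k$ implies the statement for zero-cycles. His argument requires $H^2(X,\cO_X)=0$. Ieronymou \cite{Ier} obtained the analogous results for $K3$ surfaces, and the purpose of this note is to give a simpler proof of them.

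\begin{theo}[Ieronymou]\label{main}
Let $X/k$ be a $K3$ surface such that, for every finite extension $F/k$,
$$X(\A_F)^{\Br(X_F)}\neq\emptyset\ \Longrightarrow\ X(F)\neq\emptyset .$$
Let $d\in\Z$. If some family $\{z_v\}_{v\in\Omega}$ of local zero-cycles of degree $d$ is orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree $d$.
\end{theo}

The same construction gives the companion result on weak approximation.

\begin{theo}[Ieronymou]\label{WA}
Let $X/k$ be a $K3$ surface such that $X(F)$ is dense in $X(\A_F)^{\Br(X_F)}$ for every finite extension $F/k$. Let $d\in\Z$ and $n\geq1$. For every family $\{z_v\}_{v\in\Omega}$ of local zero-cycles of degree $d$ orthogonal to $\Br(X)$, there is a zero-cycle $b$ of degree $d$ on $X$ which has the same class as $z_v$ in $CH_0(X_{k_v})/n$ at every $v\in\Omega$.
\end{theo}

{\it Remarks}
\begin{enumerate}
\item
The proof in \cite{Ier} applies the fibration theorems of Harpaz and Wittenberg \cite{HW} to $X\times\mathbb P^1\to\mathbb P^1$. It controls the Brauer groups of the fibres by a Hilbert subset, built from the bound of Orr and Skorobogatov \cite[Thm. C]{OS} for Brauer groups over all extensions of bounded degree. The later extensions to products of varieties, \cite{BN2} and \cite{Lia2}, take this control of the Brauer group from \cite{Ier}. We use no fibration theorem, no moving lemma, no form of Hilbert irreducibility and no uniform bound.

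\item
Beyond standard \'etale cohomology and number theory, our proof of Theorem \ref{main} has one input, which \cite{Ier} also uses: for a $K3$ surface over a number field, $\Br(X)/\Br_0(X)$ is finite (Skorobogatov and Zarhin \cite[Thm. 1.2]{SZ}). We need it over $k$ only. Theorem \ref{WA} requires in addition the same published results on Chow groups over local fields as in \cite{Ier}.

\item
The proofs apply word for word to any smooth, projective, geometrically integral $X/k$ for which $H^1(\ov X,\Q/\Z)=0$ and $\Br(X)/\Br_0(X)$ is finite. Liang, Liu and Zhang \cite{LLZ} have recently studied zero-cycles on this class of varieties by a different method, based on the Brauer groups of symmetric products.
\end{enumerate}

We keep Liang's overall plan, which is to turn the local zero-cycles into a Brauer-Manin point over one finite extension $K/k$. The difficulty is that new Brauer classes may appear over $K$. We rule them out by ramification. For each prime $\ell$, the Galois module $H^2(\ov X,\mu_{\ell^\infty})$ is unramified at one at least of any two good places of different residue characteristics. If $K/k$ is totally ramified at both places, none of these modules acquires new invariants over $K$. All our requirements on $K$ are then conditions on finitely many completions, and we meet them by approximating the coefficients of a polynomial.

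Two earlier ideas are close to this one. Balestrieri and Newton \cite[\S 3]{BN1} control finitely many primary parts of the Brauer group of a Kummer variety by keeping the image of Galois unchanged, which they achieve through linear disjointness and a condition on the degree. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} use good reduction to control Brauer classes of order prime to the residue characteristic. We have not found Lemma \ref{brauer} below in the literature.

Notation is fixed in \S 2, the auxiliary statements are in \S 3, and \S 4 contains the construction of $K$ and the proofs of both theorems.

\section{Notation and conventions}

Cohomology is \'etale or Galois cohomology. We fix an algebraic closure $\ov k$ of $k$ and put $\ov X=X_{\ov k}$. For a finite extension $F/k$ inside $\ov k$ we put $\Gamma_F=\Gal(\ov k/F)$. We write $\Br(X)=H^2(X,\mathbb G_m)$. This group is torsion because $X$ is smooth, and $\Br_0(X)$ is the image of $\Br(k)$ in it. A $K3$ surface is geometrically simply connected, so $H^1(\ov X,\Q/\Z)=0$.

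The ring of integers of $k_v$ is $\cO_v$, and the ring of $S$-integers of $k$ is $\cO_S$. A finite place $v$ is \emph{good} if $X_{k_v}$ has a smooth projective model over $\cO_v$.

The groups of zero-cycles, of their rational equivalence classes, and of the classes of degree zero are $Z_0$, $CH_0$ and $A_0$. For zero-cycles, $y\equiv z\pmod N$ means that $N$ divides every coefficient of $y-z$.

Let $F$ be a field containing $k$, let $L/F$ be a finite extension and let $x\in X(L)$. Push-forward along $\Spec L\to X_F$ gives a cycle $[x]\in Z_0(X_F)$ of degree $[L:F]$. The pairing $\Br(X)\times Z_0(X_F)\to\Br(F)$ satisfies $\langle\alpha,[x]\rangle=\cores_{L/F}\alpha(x)$. Corestriction of local fields preserves invariants. So if $K/k$ is finite, $w$ is a place of $K$ above $v$ and $x_w\in X(K_w)$, then the cycle $[x_w]\in Z_0(X_{k_v})$ satisfies
\begin{equation}\label{cores}
\inv_v\langle\alpha,[x_w]\rangle=\inv_w\alpha(x_w).
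\end{equation}
A family of cycles $z_v\in Z_0(X_{k_v})$ is orthogonal to $\Br(X)$ if $\sum_v\inv_v\langle\alpha,z_v\rangle=0$ for all $\alpha\in\Br(X)$.

\section{Preparatory results}

The first lemma is the main point of this note.

\begin{lem}\label{brauer}
Let $X/k$ be a $K3$ surface, and let $v_1,v_2$ be good places of different residue characteristics. If a finite extension $K/k$ is totally ramified at $v_1$ and $v_2$, then $\Br(X)\to\Br(X_K)/\Br_0(X_K)$ is surjective.
\end{lem}

\begin{proof}
It is enough to treat a class $\alpha\in\Br(X_K)$ whose order is a power of a prime $\ell$. Put $\mu=\varinjlim_m\mu_{\ell^m}$ and $M=H^2(\ov X,\mu)$.

Choose $v\in\{v_1,v_2\}$ not dividing $\ell$, and let $I\subset\Gamma_k$ be an inertia group at $v$. By smooth and proper base change, $I$ acts trivially on $M$. Since $K/k$ is totally ramified at $v$, we have $\Gamma_k=I\cdot\Gamma_K$. Hence
$$M^{\Gamma_K}=M^{\Gamma_k}.$$

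As $H^1(\ov X,\mu)=0$, the Hochschild-Serre spectral sequence gives, for $F=k$ and $F=K$, an exact sequence
$$H^2(F,\mu)\to H^2(X_F,\mu)\to M^{\Gamma_F}\to H^3(F,\mu).$$
The last group is zero. Indeed $\mu$ is a direct summand of the group $\mu_\infty$ of all roots of unity, the quotient $\ov k^*/\mu_\infty$ is uniquely divisible, and $H^3(F,\ov k^*)=0$ for every number field $F$ \cite[\S 11.4]{Tate}.

By the Kummer sequence, $\alpha$ lifts to some $a\in H^2(X_K,\mu)$. The image of $a$ in $M$ lies in $M^{\Gamma_K}=M^{\Gamma_k}$, so it is also the image of some $a'\in H^2(X,\mu)$. Then $a-a'_K$ comes from $H^2(K,\mu)$. Thus $\alpha$ and the image of $a'$ in $\Br(X_K)$ differ by an element of $\Br_0(X_K)$.
\end{proof}

The next lemma is a well-known consequence of Krasner's lemma. We include a proof which treats finite and infinite places alike.

\begin{lem}\label{algebra}
Let $T\subset\Omega$ be finite and let $\delta\geq1$. For $v\in T$ let $E_v$ be an \'etale $k_v$-algebra of degree $\delta$. There is a monic $f\in k[t]$ of degree $\delta$ such that $k_v[t]/(f)\cong E_v$ for all $v\in T$.
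\end{lem}

\begin{proof}
Identify monic polynomials of degree $\delta$ with their coefficient vectors, and let $\chi:E_v\to k_v^\delta$ send an element to its characteristic polynomial. Since $k_v$ is infinite, $\chi(\theta_v)$ is separable for some $\theta_v\in E_v$. Over $\ov{k_v}$ the map $\chi$ becomes $(t_i)\mapsto\prod_i(t-t_i)$. Its Jacobian is $\pm\prod_{i<j}(t_i-t_j)$, which is non-zero at $\theta_v$. By the inverse function theorem, $\chi(E_v)$ contains a non-empty open set $U_v$ of separable polynomials. If $f=\chi(\theta)\in U_v$, then $f$ is the minimal polynomial of $\theta$, so $k_v[t]/(f)\cong E_v$. Weak approximation in $k^\delta$ gives an $f$ lying in every $U_v$.
\end{proof}

Finally we recall two known local results. They play no role in Theorem \ref{main}.

\begin{prop}\label{local}
Let $V$ be a $K3$ surface over a local field $L$ of characteristic zero, and let $n\geq1$.
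\begin{enumerate}
\item[(a)] The map $V(L)\to CH_0(V)/n$ is locally constant.
\item[(b)] If $L$ is $p$-adic, $p\nmid n$ and $V$ has a smooth projective model over $\cO_L$, then $A_0(V)/n=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds for every smooth projective variety, by the degree one case of \cite[Lemme 1.8]{Wit}. (Over $\mathbb C$ it is clear, as $A_0(V)$ is divisible.)

For (b), let $Y$ be the special fibre of the model and $\kappa$ the residue field. For any smooth projective model, Saito and Sato \cite[Cor. 0.10]{SS} show that specialisation induces an isomorphism $A_0(V)/n\cong A_0(Y)/n$. For any smooth, projective, geometrically connected $Y$ over a finite field $\kappa$, Kato and Saito \cite[Thm. 1]{KS} identify $A_0(Y)$ with the kernel of $\pi_1^{\rm ab}(Y)\to\Gal(\ov\kappa/\kappa)$. This kernel is a quotient of $\pi_1^{\rm ab}(Y_{\ov\kappa})$. Specialisation of fundamental groups is surjective \cite[Exp. X, \S 2]{SGA}, so the kernel is also a quotient of $\pi_1^{\rm ab}(V_{\ov L})=0$.
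\end{proof}

\section{Proofs of the main results}

Both theorems follow from the next statement, which assumes nothing about rational points. Its congruences hold between the cycles themselves, with no use of rational equivalence.

\begin{prop}\label{point}
Let $X/k$ be a $K3$ surface, and let $\{z_v\}_{v\in\Omega}$ be a family of local zero-cycles of degree $d$ orthogonal to $\Br(X)$. Let $S\subset\Omega$ be finite and let $N\geq1$. There exist a finite extension $K/k$ and a point $(x_w)\in X(\A_K)^{\Br(X_K)}$ such that $[K:k]\equiv d\pmod N$ and
$$\sum_{w\mid v}[x_w]\equiv z_v\pmod N\qquad\text{for all }v\in S.$$
\end{prop}

\begin{proof}
The group $\Br(X)$ is torsion and $\Br(X)/\Br_0(X)$ is finite \cite[Thm. 1.2]{SZ}, so $\Br(X)=B+\Br_0(X)$ for a finite subgroup $B$. We are free to replace $N$ by a multiple and to enlarge $S$. We may therefore assume that $NB=0$, that $S$ contains the infinite places, and that $X$ has a smooth projective model over $\cO_S$ to which the elements of $B$ extend. By the Lang-Weil estimates and Hensel's lemma, we may also assume that $X(k_v)\neq\emptyset$ for $v\notin S$.

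If $v\notin S$ and $L/k_v$ is finite, every $L$-point of $X$ extends to an $\cO_L$-point of the model. Since $\Br(\cO_L)=0$, for such $L$ we have
\begin{equation}\label{vanish}
\alpha(x)=0\qquad\text{for all }\alpha\in B,\ x\in X(L).
\end{equation}

\emph{The cycles.} Fix a closed point $P$ of $X$, of degree $e$. For $v\in S$, replace each coefficient of $z_v$ by its least non-negative residue modulo $Ne$. This gives an effective cycle $z'_v$, of degree $d_v\equiv d\pmod{Ne}$. Choose an integer $\delta\equiv d\pmod{Ne}$ larger than every $d_v$, and put
$$y_v=z'_v+\frac{\delta-d_v}{e}\,P_{k_v}.$$
The coefficient $(\delta-d_v)/e$ is a positive multiple of $N$. So $y_v$ is effective of degree $\delta$, and $y_v\equiv z_v\pmod N$.

\emph{The field.} For $v\in S$, write $y_v=\sum_jQ_{v,j}$ as a sum of closed points, repetitions being allowed, and put $E_v=\prod_jk_v(Q_{v,j})$. This is an \'etale $k_v$-algebra of degree $\delta$. Choose $v_1,v_2\notin S$ of different residue characteristics, and put $E_{v_i}=k_{v_i}[t]/(t^\delta-\pi_i)$, where $\pi_i$ is a uniformiser of $k_{v_i}$. Lemma \ref{algebra} gives an algebra $K=k[t]/(f)$ of degree $\delta$ with
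$$K\otimes_kk_v\cong E_v\qquad\text{for all }v\in S\cup\{v_1,v_2\}.$$
The polynomials $t^\delta-\pi_i$ are Eisenstein. Hence $K$ is a field, totally ramified at the good places $v_1$ and $v_2$.

\emph{The point.} For $v\in S$, the isomorphism $\prod_{w\mid v}K_w\cong E_v$ matches the fields $K_w$ with the factors $k_v(Q_{v,j})$. The $Q_{v,j}$ thus define points $x_w\in X(K_w)$ with $\sum_{w\mid v}[x_w]=y_v$. For $w$ above $v\notin S$, take any $x_w\in X(k_v)\subset X(K_w)$. For $\alpha\in B$ we have
$$\sum_w\inv_w\alpha(x_w)=\sum_{v\in S}\inv_v\langle\alpha,y_v\rangle=\sum_{v\in S}\inv_v\langle\alpha,z_v\rangle=\sum_{v\in\Omega}\inv_v\langle\alpha,z_v\rangle=0.$$
The first equality uses (\ref{cores}) and (\ref{vanish}), the second uses $N\alpha=0$, and the third uses (\ref{vanish}) again. By global reciprocity, $(x_w)$ is also orthogonal to $\Br_0(X_K)$. By Lemma \ref{brauer}, this group and the image of $B$ generate $\Br(X_K)$.
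\end{proof}

{\it Proof of Theorem \ref{main}: }
Let $P$ be a closed point of $X$, of degree $e$. Proposition \ref{point} with $N=e$ gives a finite extension $K/k$ such that $[K:k]\equiv d\pmod e$ and $X(\A_K)^{\Br(X_K)}\neq\emptyset$. By hypothesis there is a point $x\in X(K)$. Then
\begin{equation}\label{cycle}
b=[x]+\frac{d-[K:k]}{e}\,P
\end{equation}
is a zero-cycle of degree $d$ on $X$.
\qed

\medskip

{\it Proof of Theorem \ref{WA}: }
Keep $P$ and $e$ as above. Let $S$ consist of the infinite places, the finite places which are not good, and the places dividing $n$. Apply Proposition \ref{point} with $N=ne$ to obtain $K$ and $(x_w)$. By the density hypothesis and Proposition \ref{local}(a), there is a point $x\in X(K)$ whose image $x_{K_w}\in X(K_w)$ has the same class as $x_w$ in $CH_0(X_{K_w})/n$ for every $w$ above $S$.

Define $b$ by (\ref{cycle}). It has degree $d$, and the integer $(d-[K:k])/e$ is now divisible by $n$. For $v\in S$, pushing forward along the maps $X_{K_w}\to X_{k_v}$ gives
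$$b_{k_v}=[x]_{k_v}=\sum_{w\mid v}[x_{K_w}]=\sum_{w\mid v}[x_w]=z_v\qquad\text{in }CH_0(X_{k_v})/n.$$
For $v\notin S$, the class of $b_{k_v}-z_v$ lies in $A_0(X_{k_v})$, so it is divisible by $n$ by Proposition \ref{local}(b).
\qed

\end{document}
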